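\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fw}{\mathfrak w}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ep}{\varepsilon}

\title{Einstein metrics that change signature on closed projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A normal solution of the projective metricity equation with non-degenerate tractor defines an Einstein metric off a hypersurface, across which the signature changes. We prove that this occurs on closed manifolds which are not projectively flat, in every signature and every dimension $n\geq4$. In lower dimensions it cannot occur. The examples are real analytic and realise the projective holonomy algebras $\so(p,q)$, $\su(p,q)$ and $\spp(p,1)$. In Lorentzian tractor signature we determine all holonomy algebras of closed, simply connected, real analytic structures of this kind.
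\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected orientable manifold of dimension $n\geq2$ with a projective structure, that is, a class of torsion-free connections sharing their unparametrised geodesics. Metrics with these geodesics correspond to non-degenerate solutions $\sigma$ of a linear equation, the metricity equation. Each solution prolongs to a section $L(\sigma)$ of $S^2\cT$, where $\cT$ is the tractor bundle, and $\sigma$ is called \emph{normal} if $L(\sigma)$ is parallel. \v Cap, Gover and Macbeth \cite{CGM} showed that the non-degenerate normal solutions are exactly the Einstein metrics in the class.

A normal solution may degenerate even though $L(\sigma)$ does not, and it is here that the projective notion goes beyond the metric one. By an \emph{Einstein projective manifold} of \emph{type} $(p,q)$ we shall mean a projective manifold with a normal solution for which $H=L(\sigma)^{-1}$ exists and has signature $(p,q)$. Thus $p+q=n+1$, and $H$ is a parallel metric on $\cT$. Write $X$ for the canonical tractor and $\tau=H(X,X)$. The local picture is as follows, see \cite[Theorem 3.1]{CGH2} and \cite[Section 4.3]{CGM}.

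\begin{theorem}\label{known}
The sign of $\tau$ divides an Einstein projective manifold into sets $M_+$, $M_0$, $M_-$. The open sets $M_+$ and $M_-$ carry metrics in the projective class, of signatures $(p-1,q)$ and $(p,q-1)$, with $\Ric=\pm(n-1)g$. The set $M_0$ is the degeneracy locus of $\sigma$. If non-empty, it is a separating hypersurface with an induced conformal structure.
\end{theorem}

The model is the sphere of rays in $\R^{p,q}$. For $q=1$ it consists of two Klein models of hyperbolic space, joined along their boundaries by de Sitter space. Theorem \ref{known} says that any Einstein projective manifold decomposes locally in the same way, and this underlies the theory of projective compactification \cite{CGH1,CG,GNW,GPW}.

It is observed in \cite{CGM} that little is known about how often normal solutions exist. On closed manifolds there are two evident sources. One is the closed Einstein manifolds, where $M_0$ is empty. The other is the model and its locally isomorphic relatives, which are projectively flat. We know of no earlier closed example that is curved and has $M_0\neq\emptyset$. Such an example needs two non-compact Einstein manifolds, of different signatures, whose geodesics join smoothly at infinity.

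Our main result is that these exist in every type where curvature is locally possible. By \emph{holonomy} we mean the holonomy algebra of the tractor connection.

\begin{theorem}\label{main}
Let $p,q\geq1$ and let $\fg$ be one of
$$
\so(p,q)\ \ (p+q\geq5),\qquad \su(p,q)\ \ (p+q\geq3),\qquad \spp(p,1),
$$
in its standard representation. Then there is a closed real analytic Einstein projective manifold with $M_0\neq\emptyset$ and holonomy $\fg$. For $\fg=\so(n,1)$ one can take $M=S^2\times S^{n-2}$.
\end{theorem}

The lower bounds are sharp, since for $n\leq3$ the metrics on the dense set $M_+\cup M_-$ have constant curvature. In type $(n,1)$ we also prove that no other holonomy can arise on simply connected analytic manifolds.

\begin{theorem}\label{rigid}
Let $M$ be a closed simply connected Einstein projective manifold of type $(n,1)$ with $M_0\neq\emptyset$. Then either its holonomy is $\so(n,1)$, or the metric on $M_-$ has constant curvature. If the structure is real analytic, then in the second case $M$ is the model sphere.
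\end{theorem}

The local Einstein metrics that we use are well known, and are credited in Section \ref{rel}. Closed Einstein manifolds are usually made from them by confining a radial variable to a bounded interval. We instead let it run through infinity and close the manifold on the far side. Our methods do not settle the cases $\spp(p,q)$ with $p,q\geq2$, $\mathfrak{spin}(4,3)$ and split $\fg_2$.

\section{Tractor metrics and Ricci-flat cones}

We follow the conventions of \cite{BEG,CGM}. A volume preserving connection $\nabla$ in the projective class splits $\cT$, and the tractor connection is then
\begin{equation}\label{tconn}
\nabla^{\cT}_a\binom{\nu^b}{\rho}=\binom{\nabla_a\nu^b+\rho\,\delta^b_a}{\nabla_a\rho-P_{ab}\nu^b},\qquad (n-1)P=\Ric(\nabla).
\end{equation}

By a \emph{Ricci-flat cone over $M$} we mean a Ricci-flat pseudo-Riemannian metric $\hat g$ on $\hat M=\R_+\times M$ such that $X=r\partial_r$ satisfies $\hat\nabla X=\id$. We allow $X$ to be null. The curvature of such a cone satisfies
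\begin{equation}\label{RX}
\hat R(U,V)X=0,\qquad \hat R(X,U)=0 .
\end{equation}
The following is due to Armstrong \cite{Arm}, see also \cite{CGH1}.

\begin{proposition}\label{cone}
A Ricci-flat cone makes $M$ an Einstein projective manifold, with $\cT=T\hat M|_{r=1}$, $H=\hat g$, and holonomy equal to that of $\hat g$. Every Einstein projective manifold arises in this way.
\end{proposition}

\begin{proof}
Along $r=1$ write vectors as $\nu+\rho X$ with $\nu$ tangent to $M$. Since $\hat\nabla X=\id$, the connection $\hat\nabla$ takes the form \eqref{tconn} for some torsion-free $\nabla$ and some symmetric tensor $P$. Here $\nabla$ preserves the contraction of $X$ with the volume form of $\hat g$. By \eqref{RX} the Ricci tensor of $\hat g$ restricts on $TM$ to $\Ric(\nabla)-(n-1)P$. So $\hat\nabla$ is the tractor connection of $[\nabla]$, and $\hat g^{-1}$ is a parallel section of $S^2\cT$. Such a section is $L(\sigma)$ for a normal solution $\sigma$ \cite[Section 3]{CGM}. Sliding a loop along $X$ does not change its holonomy, again by \eqref{RX}. The converse is Thomas's cone construction, for which see \cite{Arm,CGH1}.
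\end{proof}

Where $\tau=\hat g(X,X)$ is negative, put $t^2=-\tau$. Then $\hat g=-dt^2+t^2g$, with $g$ the Einstein metric on $M_-$. Conversely this formula gives a Ricci-flat cone whenever $\Ric(g)=-(n-1)g$. We regard curvature as an endomorphism of $\Lambda^2\cong\so$, normalised to be the identity on the unit sphere. Along $t=1$ we then have $\hat R=R^g+\id$ on $\Lambda^2X^\perp$.

We shall compute holonomy with the next lemma. Both here and later we use that a simple Lie algebra is generated by the $(-1)$-eigenspace of any non-trivial involution. Indeed this space and its brackets span an ideal.

Fix a point of $\hat M$ with $\tau\neq0$. Suppose that the holonomy $\fh$ lies in one of the algebras $\fg$ of Theorem \ref{main}, and let $\K$ be $\R$, $\C$ or $\HH$ accordingly. Put $T=(\K X)^\perp$. The stabiliser $\fg_T$ of $X$ in $\fg$ is $\so(T)$, $\su(T)$ or $\spp(T)$. For $Z\in T$ let $A_Z\in\fg$ be the element that interchanges $\K X$ and $T$ and sends $X$ to $Z$. The $A_Z$ generate $\fg$. Finally let $\fw\subset\fh\cap\fg_T$ be the Lie algebra generated by the image of $\hat R$ at the point.

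\begin{lemma}\label{hol}
We have $\fw T\subset\fh X$. If $\fw=\fg_T$, then $\fh=\fg$.
\end{lemma}

\begin{proof}
Differentiating \eqref{RX} gives $(\hat\nabla_Z\hat R)(U,V)X=-\hat R(U,V)Z$, and $(\hat\nabla_Z\hat R)(U,V)\in\fh$. This proves the first claim. If $\fw=\fg_T$, then $\fw T=T$, so each $Z\in T$ is $AX$ for some $A\in\fh$. Since $A-A_Z\in\fg_T\subset\fh$, we get $A_Z\in\fh$.
\end{proof}

\section{Sphere bundles with orthogonal holonomy}\label{orth}

\subsection{The local metrics}
Fix integers $m\geq1$ and $\ell\geq0$, and set $n=2m+\ell+2$. Define an even polynomial by
$$
\Xi(z)=\sum_{j=0}^mc_jz^{2j},\qquad c_0=1,\qquad c_j=\frac{2(j-1-m)}{2j+\ell-1}\,c_{j-1}.
$$
Note that $c_m$ has sign $(-1)^m$. Call a real number $\ep$ \emph{admissible} if
$$
(-1)^m\ep<0\qquad\text{and}\qquad k:=2m+2+(\ell-1)\ep>0 .
$$
For $x>1$ put
$$
u=x^2-1,\qquad z=x/\sqrt u,\qquad V=u+\ep\,\Xi(z).
$$
The derivative of $\sum c_jx^{2j+\ell-1}u^{m-j}$ telescopes, by the recursion for the $c_j$. This gives
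\begin{equation}\label{Xi}
(x^{\ell-1}u^m\Xi)'=(\ell-1)x^{\ell-2}u^m,
\end{equation}
where a prime denotes $d/dx$, and hence
\begin{equation}\label{ode}
(x^{\ell-1}u^mV)'=x^{\ell-2}u^m\big(k+(n-1)u\big).
\end{equation}
So $x^{\ell-1}u^mV$ increases from $\ep c_m<0$ at $x=1$ to $+\infty$. Therefore $V$ has exactly one zero $x_+>1$. It is simple and depends continuously on $\ep$, and all this remains true when $k=0$. We set
\begin{equation}\label{nu}
\nu=V'(x_+)=\frac{k+(n-1)(x_+^2-1)}{x_+},\qquad \varrho=\frac\nu k .
\end{equation}

Now suppose that $\ep\neq1$. Let $(B,g_B,\omega)$ be a closed connected real analytic pseudo-K\"ahler manifold of real signature $(2a,2b)$, where $a+b=m$, with $\Ric(g_B)=kg_B$. Let $\theta$ be a connection form on a circle bundle over $B$ with $d\theta=\omega$, and let $g_{S^\ell}$ be the unit round metric. For $x>x_+$ consider
\begin{equation}\label{g}
g=\frac{dx^2}V+4V\theta^2+u\,g_B+\frac{x^2}{\ep-1}\,g_{S^\ell}.
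\end{equation}

\begin{lemma}\label{einstein}
The metric \eqref{g} satisfies $\Ric=-(n-1)g$.
\end{lemma}

\begin{proof}
Put $v=x^\ell u^m$. By the formulae for warped products and submersions \cite[Chapter 9]{Besse}, the Ricci endomorphism is diagonal. Its eigenvalues are
\begin{align*}
&-\frac1v\Big(\frac{vV}x\Big)'+\frac{(\ell-1)(\ep-1)}{x^2}&&\text{along }S^\ell,\\
&-\frac1v\Big(\frac{vVx}u\Big)'+\frac ku-\frac{2V}{u^2}&&\text{along }B,\\
&-\frac1{2v}(vV')'+\frac{2mV}{u^2}&&\text{along $\partial_x$ and the circle.}
\end{align*}
With $E=k+(n-1)u$, equation \eqref{ode} reads $(vV/x)'=vE/x^2$. Since $(\ell-1)(\ep-1)=k-n+1$, the first eigenvalue is $-(n-1)$. So is the second, because $(x^2/u)'=-2x/u^2$. For the third, rewrite \eqref{ode} as
$$
vV'=\frac{vE}x-\frac{vV}x\Big(\ell-1+\frac{2mx^2}u\Big).
$$
Differentiating yields $(vV')'=2(n-1)v+4mvV/u^2$, as required.
\end{proof}

\subsection{Passing through infinity}
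As $x$ increases from $x_+$ to $\infty$, the variable $z$ decreases from some $z_+$ to $1$. We continue the cone over $g$ down to $z=0$, where the sphere $S^\ell$ collapses.

\begin{proposition}\label{close}
Suppose that $\ep\neq1$ is admissible and that $\varrho\,c_1(B)$ is an integral class. Then an $S^{\ell+2}$-bundle $M$ over $B$ carries a real analytic Einstein projective structure with $M_0\neq\emptyset$, whose metric on $M_-$ is \eqref{g}. Its type is
$$
(2a+\ell+2,\ 2b+1)\ \text{ if }\ep>1,\qquad (2a+2,\ 2b+\ell+1)\ \text{ if }\ep<1 .
$$
\end{proposition}

\begin{proof}
The form $\nu\omega$ represents $2\pi\varrho\,c_1(B)$. So there is a Hermitian line bundle $\cL\to B$ with an analytic connection form $\theta_0$, of period $2\pi$, such that $d\theta_0=\nu\omega$. Put $\theta=\theta_0/\nu$ and
$$
M=\{(w,y)\in\cL\oplus\R^{\ell+1}:|w|^2+|y|^2=z_+^2\},\qquad z=|y| .
$$
Near $w=0$ the function $x$ is analytic in $|w|^2$, and
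$$
\frac{dx^2}V+4V\theta^2=\alpha_1\,(d|w|)^2+\alpha_2\,|w|^2\theta_0^2
$$
with $\alpha_1,\alpha_2$ positive and analytic in $|w|^2$. They agree at $w=0$ because $\nu=V'(x_+)$. Hence $g$ is an analytic metric on all of $\{z>1\}$.

Set $\Delta=z^2-1=1/u$ and
$$
\Phi=V/u=1+\ep\Delta\Xi .
$$
This is an even polynomial in $z$. It is positive on $[1,z_+)$, has a simple zero at $z_+$, and $\Phi(0)=1-\ep\neq0$. Substituting $t^2=r^2\Delta$ and $dx=-\Delta^{-3/2}dz$, we find that $-dt^2+t^2g$ equals
\begin{equation}\label{hat0}
-\Delta\,dr^2-2rz\,dr\,dz+r^2\Big(\frac{1-z^2\Phi}{\Delta\Phi}\,dz^2+4\Phi\,\theta^2+g_B-\frac{z^2}{\Phi(0)}\,g_{S^\ell}\Big).
\end{equation}
The coefficient of $dz^2$ in the bracket is $-(1+\ep z^2\Xi)/\Phi$, so it is regular at $z=1$.

It remains to deal with any zeros of $\Phi$ in $(0,1)$. By Hermite interpolation choose an odd polynomial $\phi$ with $\phi(z_+)=0$ such that $\phi-(1-z^2)^{-1/2}$ vanishes at each of these zeros at least to the order that $\Phi$ does. Define $\hat g$ by replacing $\theta$ with $\theta+\phi\,dz/(2\Phi)$ in \eqref{hat0}:
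\begin{multline}\label{hat}
\hat g=-\Delta\,dr^2-2rz\,dr\,dz\\
+r^2\Big(\frac{\phi^2-1-\ep z^2\Xi}{\Phi}\,dz^2+4\phi\,\theta\,dz+4\Phi\,\theta^2+g_B-\frac{z^2}{\Phi(0)}\,g_{S^\ell}\Big).
\end{multline}
We check that this is an analytic metric on $\R_+\times M$.

On $\{z>1\}$ the function $\phi/\Phi$ is analytic, including at $z_+$. The replacement is therefore effected by rotating $w$ through an analytic angle, and $\hat g$ is isometric to the cone over $g$.

On $\{0<z\leq1\}$ the only possible poles are in the coefficient of $dz^2$, at zeros of $\Phi$. That coefficient equals $(\phi^2+1/\Delta)/\Phi-z^2/\Delta$, which is analytic at these points by the choice of $\phi$. The block of \eqref{hat0} in $dr,dz,\theta$ has determinant $-4r^4$, and the replacement does not change this. So $\hat g$ is non-degenerate here.

Near $z=0$ the coefficient of $dz^2$ is even and has value $-1/\Phi(0)$ at $0$. Together with the last term it therefore gives $-|dy|^2/\Phi(0)$ plus an analytic multiple of $(z\,dz)^2$. The forms $z\,dz$ and $\phi\,dz$ are analytic in $y$. At $y=0$ we obtain
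$$
\hat g=dr^2+r^2\big(-|dy|^2/\Phi(0)+4\Phi(0)\,\theta^2+g_B\big),
$$
which is non-degenerate.

The equations $\Ric(\hat g)=0$ and $\hat\nabla X=\id$ hold for $z>1$ by Lemma \ref{einstein}. As $M$ is connected, they hold everywhere by analyticity, and Proposition \ref{cone} applies. We have $\tau=-r^2\Delta$, so $M_0=\{z=1\}$. The type is read off from \eqref{g}.
\end{proof}

\subsection{The choice of parameters}

\begin{lemma}\label{par}
\begin{enumerate}
\item If $m$ is odd, then $\varrho$ is an integer for some admissible $\ep>1$.
\item If $m$ is even and $\ell\geq1$, then $\varrho$ is an integer for some admissible $\ep<0$.
\item If $m=1$ and $\gamma$ is large, then $\varrho=1+1/(2\gamma-2)$ for some admissible $\ep<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The admissible $\ep$ form an interval with one end at $0$, and $\varrho$ is continuous on it. From \eqref{nu},
\begin{equation}\label{rho}
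\varrho-1=\frac{(x_+-1)\big((n-1)(x_++1)-k\big)}{kx_+}.
\end{equation}
As $\ep\to0$ we have $x_+\to1$ and $k\to2m+2<2(n-1)$. So $\varrho$ tends to $1$ from above, which proves (3).

If $\ell=1$, then $k$ is constant and $V=u-|\ep|u^{-m}$. Hence $x_+$ and $\varrho$ tend to infinity with $|\ep|$. Suppose next that $\ell=0$ and $m$ is odd, or that $\ell\geq2$ and $m$ is even. Then $k\to0$ at the other end of the interval, while $\nu$ has a positive limit, so again $\varrho\to\infty$. For $\ell=0$ that end is $\ep=2m+2>1$. This proves (2), and (1) for $\ell\leq1$.

Finally let $m$ be odd and $\ell\geq2$, so that every $\ep>0$ is admissible. By \eqref{Xi} we have $\Xi>0$ for all large $x$. Hence $x_+$ is bounded independently of $\ep$. Since $k\to\infty$ with $\ep$, formula \eqref{rho} shows that $\varrho<1$ for large $\ep$. Thus $\varrho=1$ for some $\ep$. There $k=(n-1)(x_++1)>n-1$, which means that $\ep>1$.
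\end{proof}

\subsection{Holonomy}

\begin{lemma}\label{full}
The structure of Proposition \ref{close} has the full orthogonal algebra as holonomy if $\ell\geq1$, and also if $n=4$.
\end{lemma}

\begin{proof}
We work at a general point of $M_-$, where $T=X^\perp$ is identified with $TM$. Let $\ell\geq1$, and write $T=T'\oplus T''$ with $T''$ tangent to $S^\ell$. Since $g$ is a warped product with warping function $x$,
$$
\hat R(U\wedge Y)=\big(U-x^{-1}\nabla_U\operatorname{grad}x\big)\wedge Y,\qquad U\in T',\ Y\in T''.
$$
On $T'$ the Hessian of $x$ has eigenvalues $V'/2$ and $Vx/u$. Neither is identically equal to $x$, since $V-u=\ep\Xi$ is not constant. So the image of $\hat R$ contains $T'\wedge T''$, and this generates the simple algebra $\so(T)$. Now apply Lemma \ref{hol}.

Let $n=4$, so that $\ell=0$ and $B$ is a surface of constant curvature. Then $\hat R$ is the Weyl tensor of $g$. It is non-zero, because the plane spanned by $\partial_x$ and the circle has curvature $-V''/2\neq-1$. Local rotations of $B$ lift to isometries fixing the point, and they rotate both $\Lambda^+$ and $\Lambda^-$. Each half of the Weyl tensor therefore has eigenvalues of the form $2\lambda,-\lambda,-\lambda$, and one of the halves is invertible.

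We may thus assume that $\Lambda^+\subset\fw$. Then $\fh X=T$ by Lemma \ref{hol}. As $\Lambda^+$-modules, $\so(T)$ and $\{A_Z:Z\in T\}\cong T$ have no irreducible constituent in common. So the submodule $\fh$ splits accordingly, and contains every $A_Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\so(p,q)$]
Let $B$ be the product of $a$ round two-spheres and $b$ closed hyperbolic surfaces. Take the metric positive on the spheres and negative on the other factors, and scale each factor so that $\Ric=kg_B$. Replacing $H$ by $-H$ interchanges $p$ and $q$. So the following table covers all cases; its last column refers to Lemma \ref{par}.
$$
\begin{array}{l|c|c|c|c}
\text{type}&a&b&\ell&\text{part}\\ \hline
q=1,\ p\geq4&1&0&p-4&(1)\\
p=2,\ q\geq3&0&1&q-3&(3)\\
q=3,\ p\geq3&0&1&p-2&(1)\\
p,q\geq4,\ p\text{ even}&p/2-1&0\text{ or }1&q-1-2b&(2)\\
p,q\geq5,\text{ both odd}&0\text{ or }1&(q-1)/2&p-2-2a&(1)
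\end{array}
$$
In the fourth row choose $b$ to make $m=a+b$ even, and in the fifth choose $a$ to make $m$ odd. In the second row take $B$ of large genus $\gamma$.

In every row $\varrho\,c_1(B)$ is integral, and Proposition \ref{close} gives the stated type. We have $\ell=0$ only when $n=4$, so Lemma \ref{full} applies. In the first row $B=S^2$ and $\cL$ has even degree. Then $\cL\oplus\R^{\ell+1}$ is trivial, and $M=S^2\times S^{n-2}$.
\end{proof}

\section{Special holonomy}

\subsection{The unitary case}
We may assume $q\geq2$. Put $m=p+q-2\geq1$. Let $(B_0,g_0,\omega_0)$ be a product of $m-1$ flat two-tori, $p-1$ of them positive definite and $q-2$ negative definite. Let $(B_1,g_1,\omega_1)$ be a closed surface of genus $\gamma\geq2$ with a negative definite metric and Ricci form $\rho_1=2(m+2)\omega_1$. Set
$$
F=x^{m+2}-\frac{m+2}{m+1}\,x^{m+1}+C,\qquad W=\frac F{x^{m-1}(x-1)},
$$
where $C$ is small and $(-1)^mC<0$. We have $F'=(m+2)x^m(x-1)$, $F(0)=C$ and $F(1)<0$. So $F$ has exactly one zero $x_-<0$ and exactly one zero $x_+>1$. Outside $[x_-,x_+]$ the function $W$ is positive, and
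$$
\nu_\pm:=W'(x_\pm)=(m+2)x_\pm .
$$
As $C\to0$ we have $x_-\to0$ and $x_+\to(m+2)/(m+1)$.

Suppose for the moment that $\theta$ and $\beta$ are local connection forms on a two-torus bundle over $B_0\times B_1$ with
\begin{equation}\label{dtheta}
d\theta=2(\omega_0+\omega_1),\qquad d\beta=-2\omega_1 .
\end{equation}
Calabi's ansatz \cite{Cal,KS} gives a pseudo-K\"ahler metric and its K\"ahler form,
$$
g_K=xg_0+(x-1)g_1+\frac{dx^2}{4W}+W\theta^2,\qquad
\omega_K=x\omega_0+(x-1)\omega_1+\tfrac12dx\wedge\theta .
$$
Its Ricci form is
$$
\rho_1-d\Big(\frac{F'}{x^{m-1}(x-1)}\,\theta\Big)=\rho_1-(m+2)\,d(x\theta)=-2(m+2)\,\omega_K .
$$
The form $\eta=\beta+x\theta$ satisfies $d\eta=2\omega_K$. Hence, up to an overall sign, $g_K-\eta^2$ is Sasaki--Einstein. For $x>x_+$ its cone $-dt^2+t^2(g_K-\eta^2)$ is Ricci-flat and pseudo-K\"ahler, of complex signature $(p,q)$.

Put $s=1/x$, $t^2=r^2s$, and
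$$
\Psi=s^2W=\frac{1-\frac{m+2}{m+1}s+Cs^{m+2}}{1-s}.
$$
The cone metric becomes
\begin{multline}\label{uhat}
\hat g=-s\,dr^2-r\,dr\,ds\\
+r^2\Big(\frac{1-\Psi}{4s\Psi}\,ds^2+\frac{\Psi-1}s\,\theta^2-2\beta\theta-s\beta^2+g_0+(1-s)g_1\Big).
\end{multline}
Let $s_\pm=1/x_\pm$, so that $s_-<0<s_+<1$. We have $\Psi(0)=1$ and $\Psi>0$ on $(s_-,s_+)$. The blocks in $dr,ds$ and in $\theta,\beta$ have determinants $-r^2/(4\Psi)$ and $-r^4\Psi$. Thus \eqref{uhat} is analytic and non-degenerate on this interval.

To close both ends, define $\theta_\pm$ by
$$
\theta=\frac{\theta_+}{\nu_+}+\frac{\theta_-}{\nu_-},\qquad \beta=-\frac{\theta_++\theta_-}{m+2}.
$$
Then \eqref{dtheta} is equivalent to $d\theta_\pm=\pm\lambda\omega_0+\varrho_\pm\rho_1$, where
$$
\lambda=\frac{2(m+2)x_+x_-}{x_--x_+}>0,\qquad
\varrho_-=\frac{x_-(x_+-1)}{x_+-x_-},\qquad \varrho_+=1-\varrho_- .
$$
Now $\varrho_-$ is negative and tends to $0$ with $C$. For large $\gamma$ we can therefore arrange that $\varrho_-=-1/(2\gamma-2)$. Scale the tori so that $\lambda\omega_0/2\pi$ is integral. Then we may take $\theta_\pm$ to be connection forms, of period $2\pi$, of Hermitian line bundles $\cL_\pm$ over $B_0\times B_1$. Let
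$$
M=\{(w_+,w_-)\in\cL_+\oplus\cL_-:|w_+|^2+|w_-|^2=s_+-s_-\},
$$
with $s$ defined by $|w_\pm|^2=|s-s_\pm|$.

We check regularity at $w_\pm=0$. We have
$$
\eta=\frac{x-x_+}{\nu_+}\,\theta_++\frac{x-x_-}{\nu_-}\,\theta_- .
$$
The form $|w_\pm|^2\theta_\pm$ is analytic, so $\eta$ and the cross term in $W\theta^2$ are analytic. The expression $dx^2/(4W)+W\theta_\pm^2/\nu_\pm^2$ extends as an analytic metric on the fibres of $\cL_\pm$, exactly as in Proposition \ref{close}, because $\nu_\pm=W'(x_\pm)$. At $w_\pm=0$ the form $\eta$ is a non-zero multiple of $\theta_\mp$. So $g_K-\eta^2$ is non-degenerate there, and hence so is $\hat g$.

By analyticity, \eqref{uhat} is a Ricci-flat cone over the closed manifold $M$. Here $\tau=-r^2s$ changes sign. The holonomy of an analytic connection equals its infinitesimal holonomy at any point \cite[Chapter II]{KN}, so $\fh\subset\su(p,q)$.

To prove equality, work at a general point with $x>x_+$. Then $T=(\C X)^\perp$ splits as $T_*\oplus T_0\oplus T_1$, where $T_*$ is the complex line of $\partial_x$ and $T_i$ is tangent to $B_i$. On $T$, the tensor $\hat R$ is the curvature of $g_K$ minus the tensor of constant holomorphic sectional curvature $-4$.

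Let $\mathfrak m_i\subset\su(T)$ consist of the maps that interchange $T_*$ and $T_i$ and vanish on the third summand. Local isometries of the base induce an action of $U(T_0)\times U(T_1)$ preserving $\hat R$. Each non-zero $\mathfrak m_i$ is an irreducible module of complex type, occurring once in $\mathfrak u(T)$. Since $\hat R$ is symmetric, it acts on $\mathfrak m_i$ by a real scalar. For non-null $Z\in T_i$ the sectional curvature of $\hat R$ on $\partial_x\wedge Z$ is
$$
1-\Big(\frac W{x-i}\Big)',\qquad i=0,1 .
$$
This rational function has a pole at $x=i$, so it is non-zero at a general point. Hence $\fw$ contains $\mathfrak m_0\oplus\mathfrak m_1$, which generates $\su(T)$. By Lemma \ref{hol}, $\fh=\su(p,q)$.

\subsection{The symplectic case}
Give $\HH^{p+2}$ the flat metric $-|q_0|^2+\sum_{j\geq1}|q_j|^2$, with complex structures $I_1,I_2,I_3$ acting from the right. Choose pairwise coprime integers $0<w_0<w_1<\dots<w_{p+1}$, and let a circle act by $q_j\mapsto e^{iw_j\psi}q_j$. Its generator is $K=Aq$ for a linear map $A$, and its hyperk\"ahler moment map is a multiple of
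$$
\mu=-w_0\,\bar q_0iq_0+\sum_{j\geq1}w_j\,\bar q_jiq_j .
$$
At any point of $N=\mu^{-1}(0)\setminus\{0\}$ at least two coordinates are non-zero, so the action on $N$ is free. Also $w_0|q_0|^2\leq\sum_{j\geq1}w_j|q_j|^2$ on $N$, whence
$$
\langle K,K\rangle\geq\sum_{j\geq1}w_j(w_j-w_0)|q_j|^2>0 .
$$
The quotient construction of \cite{HKLR} uses definiteness only to ensure that the orbits are non-degenerate. So $\hat M=N/S^1$ is an analytic pseudo-hyperk\"ahler manifold of quaternionic signature $(p,1)$. In particular it is Ricci-flat.

The Euler field is tangent to $N$ and orthogonal to $K$. It thus descends to a field $X$ with $\hat\nabla X=\id$, and $M=\hat M/\R_+$ is compact. It is also connected. Indeed $q\mapsto(\bar q_jiq_j)_j$ maps $N$ properly, with tori as fibres, onto a vector space of dimension $3(p+1)$ with its origin removed. The function $\tau$ is positive where $q_0=0$, and negative at
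$$
q_*=(\sqrt{w_1},\sqrt{w_0},0,\dots,0)\in N .
$$
Hence $M_0\neq\emptyset$.

At $q_*$ the space $T$ is spanned by the last $p$ quaternionic coordinates. It is positive definite, and $A$ restricts to an invertible element of $\spp(T)$. The Gauss equation for $N$ and O'Neill's formula give, for $U,V\in T$ and with $I_0=\id$,
$$
\langle K,K\rangle\,\hat R(U\wedge V)=\sum_{\alpha=0}^3I_\alpha AU\wedge I_\alpha AV+2\langle AU,V\rangle\,A|_T .
$$
For $\xi\in\spp(T)$ it follows that $\langle K,K\rangle\hat R(\xi)\equiv-4A\xi A$ modulo $A|_T$. So the image of $\hat R$ has codimension at most one in $\spp(T)$. A compact simple Lie algebra has no subalgebra of codimension one. Therefore $\fw=\spp(T)$, and $\fh=\spp(p,1)$ by Lemma \ref{hol}. This completes the proof of Theorem \ref{main}.

\section{Rigidity in Lorentzian type}

\begin{proof}[Proof of Theorem \ref{rigid}]
We work on the cone $\hat M$, which is simply connected. Since $M$ is closed, functions on $\hat M$ that are invariant under $X$ are bounded, and vector fields commuting with $X$ are complete. Let $\kappa$ be the complete contraction of $\hat R$ with itself, so that $X\kappa=-4\kappa$.

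Suppose that $\fh\neq\so(n,1)$. No proper subalgebra of $\so(n,1)$ acts irreducibly \cite{DO}. So $T\hat M$ has either a parallel orthogonal splitting or a parallel null line. We show that $\kappa=0$ in both cases.

In the first case $\hat g$ is locally a product. Accordingly $X=X_1+X_2$, $\tau=\tau_1+\tau_2$ and $\kappa=\kappa_1+\kappa_2$. The field $X_1$ commutes with $X$ and is a homothety of the first factor, so $X_1\kappa_1=-4\kappa_1$ and $X_1\tau_2=0$. The bounded function $\tau_2^2\kappa_1$ thus varies exponentially along a complete flow, and must vanish. The Hessian of $\tau_2$ is nowhere zero, so $\tau_2\neq0$ on a dense set. Hence $\kappa_1=0$, and likewise $\kappa_2=0$.

In the second case let $\xi$ span the null line locally, and put $f=\hat g(X,\xi)$. If $f$ vanished on an open set, then differentiating would give $\xi=0$ there. So $f\neq0$ on a dense set. Now $\hat R(U,V)\xi$ is a multiple of $\xi$, and is orthogonal to $X$ by \eqref{RX}. It therefore vanishes, and we may take $\xi$ global and parallel. The field $f\xi$ commutes with $X$. Along its flow $f$ and $\kappa$ are constant, while $\tau$ changes at the rate $2f^2$. Since $\tau^2\kappa$ is bounded, $\kappa=0$ wherever $f\neq0$, and so everywhere.

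On $M_-$ the tensor $\hat R$ lives on the positive definite space $X^\perp$. So $\kappa=0$ forces $\hat R=0$ there, which says that the metric on $M_-$ has constant curvature. This set is non-empty and open. In the analytic case the structure is thus projectively flat. Its developing map is then a covering of $S^n$, and hence an isomorphism.
\end{proof}

Theorems \ref{main} and \ref{rigid} together determine the holonomy algebras of closed, simply connected, real analytic Einstein projective manifolds of type $(n,1)$ with $M_0\neq\emptyset$. They are $0$ and, precisely when $n\geq4$, $\so(n,1)$.

\section{Relations to other known results}\label{rel}

\subsection{The local metrics}
For $\ell=0$ the ansatz \eqref{g} is that of Page \cite{Page}, B\'erard-Bergery \cite{BB} and Page--Pope \cite{PP}. When $n=4$ our metric is the Taub--bolt metric with negative cosmological constant and mass parameter zero. The additional warped factor is due to L\"u, Page and Pope \cite{LPP}, who obtained closed Riemannian Einstein sphere bundles with it. The substitution involving $\phi$ is the usual extension across a Taub--NUT horizon.

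The unitary examples are indefinite counterparts of the Sasaki--Einstein manifolds of Gauntlett, Martelli, Sparks and Waldram \cite{GMSW}. The symplectic ones are counterparts of the 3-Sasakian quotients of Boyer, Galicki and Mann \cite{BGM}, and quotients of quaternionic hyperbolic space were studied by Galicki \cite{Gal}. What we add in each case is that the cone continues through its light cone and closes up over a compact manifold.

\subsection{Klein--Einstein structures}
In type $(n,1)$ the closure of $M_-$ is a Klein--Einstein manifold in the sense of \cite{CGH1}. Compactifications of a single Einstein region are developed in \cite{CG}, with further examples in \cite{DGW}. In conformal geometry a sufficiently regular Poincar\'e--Einstein manifold can be doubled, and closed examples with a degeneracy hypersurface appear in \cite{GL}.

Doubling is not available in our setting. A projective defining function for $M_0$ is the square of a conformal one, so smoothness requires the Poincar\'e--Einstein expansion to be even \cite{FG}. The region beyond $M_0$ then has a different signature, and is determined to infinite order by the first. By Theorem \ref{main} these conditions can be met globally, with curvature, in every dimension $n\geq4$.

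\subsection{Projective holonomy}
Armstrong \cite{Arm} classified the irreducible projective holonomy algebras. The geometry of the regions $M_\pm$ and $M_0$ is worked out for $\su(p,q)$ in \cite{GNW}, and for split $\fg_2$ in \cite{GPW}. Our unitary examples are closed, non-flat instances of the first of these theories. We do not know whether the second has any with $M_0\neq\emptyset$.

Theorem \ref{rigid} is an analogue of Gallot's theorem that a reducible cone over a complete Riemannian manifold is flat \cite{Gallot}. Matveev and Mounoud \cite{MM} proved the corresponding result on parallel symmetric tensors for cones over closed pseudo-Riemannian manifolds. In our terms theirs is the case $M_0=\emptyset$.

\end{document}
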